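\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ligx}{\mathcal{G}_{LI}(X)}
\newcommand{\ligy}{\mathcal{G}_{LI}(Y)}
\newcommand{\lsgx}{\mathcal{G}_{LS}(X)}
\newcommand{\gammax}{\mathcal{G}_{\Gamma}(X)}
\newcommand{\symtv}{Sym_\infty(T,v)}
\newcommand{\ty}[1]{\langle #1\rangle}

\title{Balls, Matrix Units, and\\ Local Isometries of Ultrametric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Hughes's theorem on the groupoid of local
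isometries of a compact, locally rigid, ultrametric space. Between two
small balls of such a space there is at most one isometry. These isometries
form a basis for the topology of the groupoid and serve as matrix units
in its $C^*$-algebra. The AF structure, the ordered $K_0$ group and a
Bratteli diagram are all read off from them. The companion theorems on
local similarities are also proved.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper gives a direct route from the balls of an ultrametric space to
the noncommutative invariants that Hughes \cite{Hug} attached to it.
His main theorem is recalled in Section~\ref{subsec:LI}, where the two proofs are
compared. His results on local similarities are recalled in
Section~\ref{subsec:LS}.

\subsection{Local isometries}\label{subsec:LI}

The motivating example is due to Connes \cite{Con}. Penrose tilings are
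coded by binary sequences with no two consecutive $1$'s, taken up to tail
equivalence, and this equivalence relation has an AF $C^*$-algebra.
Hughes noticed that, in the usual ultrametric, two such sequences are tail
equivalent exactly when a local isometry carries one to the other. He
identified local rigidity as the property responsible, and proved the
following theorem. The terms in it are defined in the body of the paper.

\begin{theorem}[{Hughes \cite[Theorem 1.1]{Hug}}]\label{thm:main}
Let $X$ be a compact, locally rigid, ultrametric space, with local
isometry groupoid $\ligx$.
\begin{enumerate}
\item $\ligx$ is \'etale, locally compact, Hausdorff and second countable.
\item $C^*\ligx$ is a unital AF algebra.
\item Up to isomorphism, the topological groupoid $\ligx$, the unital
algebra $C^*\ligx$ and the unital ordered group $K_0C^*\ligx$ depend only
on the micro-scale equivalence class of $X$.
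\item $\ligx$ is isomorphic, as a topological groupoid, to the path groupoid
of a Bratteli diagram $B(X)$.
\item If $X$ is isometric to the end space of a rooted, geodesically
complete, locally finite simplicial tree $(T,v)$, then
$K_0C^*\ligx\cong\symtv$ as unital ordered groups.
\end{enumerate}
\end{theorem}

We know of no earlier proof other than the one in \cite{Hug}. There, item (1) is
treated on its own. For item (2), auxiliary groupoids
$\g^\epsilon_{LI}(X)$ are topologized and shown to be elementary, so that
Renault's theory of AF groupoids \cite{Ren} applies. For item (4), $X$ is
rescaled and realized as the end space of a tree by means of
\cite{Hug04}. A diagram is built from chosen subtrees and chosen
isometries, and its path groupoid is compared with the auxiliary groupoids
one level at a time. Item (5) is deduced from this comparison and Renault's
description of the algebra of a path groupoid.

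The proof below needs no auxiliary groupoids, rescaling, realization by a tree,
choice of representatives, or theory of AF groupoids. We work
with a single family of maps, the isometries $g_{AB}\colon B\to A$ between
small balls of equal radius. Since they are unique,
\[
g_{AB}\,g_{BC}=g_{AC}.
\]
These are the relations of a system of matrix units, and items (1), (2) and
(5) follow from them without any Bratteli diagram. For item (4) we take
isometry classes of balls as vertices and isometry classes of nested pairs of balls as
edges. The maps $g_{AB}$ then become the operations of replacing one
initial segment of a path by another, and the isomorphism is immediate.

Several ingredients are borrowed. Lemma~\ref{lem:rigid} and the conjugation
argument for item (3) are Hughes's, and are reproved here. Our diagram is a
choice-free description of his, up to telescoping. Producing
finite dimensional algebras from partial homeomorphisms that permute clopen partitions is
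a standard idea; see Krieger \cite{Kri}, Renault \cite{Ren}, and Peters and
Zerr \cite{PZ}. Vertices and edges are described as orbits of clopen sets, in the
setting of Krieger's ample groups, by Garrido and Reid \cite{GR}. The
contribution here is to see that the balls of $X$ already carry this structure, so
that the intermediate constructions can be dropped.

\subsection{Local similarities and unitary representations}\label{subsec:LS}

Hughes proved two companion results, the second of which generalizes the
representations of Thompson's group $V$ found by Birget \cite{Bir} and
Nekrashevych \cite{Nek}. They play no part in the proof of
Theorem~\ref{thm:main}. We include brief proofs, which follow the ideas of
\cite{Hug}.

\begin{theorem}[{Hughes \cite[Theorems 1.2 and 1.3]{Hug}}]\label{thm:ls}
Let $X$ be a compact ultrametric space.
\begin{enumerate}
\item If $X$ is locally rigid, then $\lsgx$ is \'etale, locally compact,
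Hausdorff and second countable. A local similarity $X\to Y$ induces an
isomorphism $\lsgx\cong\g_{LS}(Y)$.
\item If a countable group $\Gamma\leq LS(X)$ acts locally rigidly, then
$\gammax$ has the same four properties, and $\Gamma$ embeds in the unitary
group of $C^*\gammax$. For $h\in LS(X)$, the group $h^{-1}\Gamma h$ acts
locally rigidly and $\g_{h^{-1}\Gamma h}(X)\cong\gammax$.
\end{enumerate}
\end{theorem}

\subsection{Guide}

Section~\ref{sec:germs} contains definitions and the standard facts about
$C^*$-algebras that we use. Item (1) of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:balls}, items (2) and (5) in Section~\ref{sec:algebra},
item (4) in Section~\ref{sec:diagram}, and item (3) in
Section~\ref{sec:scale}. Theorem~\ref{thm:ls} is proved in
Section~\ref{sec:ls}.

Spaces are nonempty, and isometries and similarities are bijective. Open and
closed balls are written $B(x,\epsilon)$ and $\bar B(x,\epsilon)$, and $\bz S$ is the
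free abelian group on a set $S$.

\section{Recollections on groupoids and their algebras}\label{sec:germs}

This section fixes terminology. A metric $d$ is an \emph{ultrametric} if
$d(x,z)\leq\max\{d(x,y),d(y,z)\}$ for all $x,y,z$.

\begin{definition}
A metric space is \emph{rigid} if its only self-isometry is the identity. It
is \emph{locally rigid} if each point $x$ is the center of a rigid ball
$B(x,\epsilon_x)$.
\end{definition}

If $g$ is a homeomorphism between open subsets of a metric space $X$, write $[g,x]$
for its germ at $x$, and put
\[
U(g)=\{[g,x] \mid x\in\operatorname{dom} g\}.
\]

\begin{definition}
The groupoid $\ligx$ consists of the germs of isometries
$g\colon B(x,\epsilon)\to B(gx,\epsilon)$. Its source, range and product are
\[
s[g,x]=x,\qquad r[g,x]=gx,\qquad [h,gx][g,x]=[hg,x].
\]
The sets $U(g)$ are a basis for its topology.
\end{definition}

As in any groupoid of germs, $U(g)$ is an open \emph{bisection}: $s$ and $r$
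map it homeomorphically onto open sets, namely the domain and the image of
$g$. Thus $\ligx$ is \'etale, with unit space $X$.

Let $\g$ be a locally compact, Hausdorff, second countable, \'etale groupoid
with compact unit space $X$. Then $C^*\g$ is the completion, in the universal
$C^*$-norm \cite{Ren}, of $C_c(\g)$ with the operations
\[
(f*f')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta),\qquad
f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
It contains $C(X)$, with the supremum norm, and its unit is the
characteristic function $\chi_X$. For compact open bisections $U$ and $U'$ the
formulas give
\begin{equation}\label{eq:chi}
\chi_U*\chi_{U'}=\chi_{UU'},\qquad \chi_U^*=\chi_{U^{-1}}.
\end{equation}

A $C^*$-algebra is \emph{unital AF} if it is the closure of the union of finite
dimensional $*$-subalgebras $F_1\subseteq F_2\subseteq\cdots$ containing
its unit. We use two textbook facts \cite{RLL}. The $K_0$ group of such an algebra, with
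its positive cone and the class of the unit, is the direct limit of the groups
$K_0F_n$. The group $K_0F_n$ has a basis with one element for each matrix summand, namely the
class of any minimal projection in that summand, and this basis generates the
positive cone.

\section{Isometries between small balls}\label{sec:balls}

The purpose of this section is to describe $\ligx$ in terms of balls. In
Sections~\ref{sec:balls}--\ref{sec:scale}, $X$ is compact, locally rigid and
ultrametric.

\begin{lemma}[Uniform rigidity]\label{lem:rigid}
There is $\rho>0$ such that all closed balls of radius at most $\rho$ are
rigid.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many rigid balls $B(x_i,\epsilon_i)$ and take
$0<\rho<\min_i\epsilon_i$. By the ultrametric inequality, a closed ball $C$ of
radius at most $\rho$ lies in some $B(x_i,\epsilon_i)$, and each point outside $C$
has the same distance from all points of $C$. A self-isometry of $C$ therefore
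extends by the identity to a self-isometry of $B(x_i,\epsilon_i)$, and so is
trivial.
\end{proof}

Fix any sequence $\rho\geq r_1>r_2>\cdots$ tending to $0$. The relation
$d(x,y)\leq r_n$ is an equivalence relation with open classes, so it
partitions $X$ into a finite set $P_n$ of compact open sets. We call these the
\emph{$n$-balls}, and write $B_n(x)=\bar B(x,r_n)$ for the one containing $x$.
The \emph{children} of an $n$-ball are the $(n+1)$-balls inside it. A ball is
always considered together with its level $n$.

\begin{definition}
The \emph{type} $\ty{A}$ of $A\in P_n$ is its isometry class in $P_n$, and $V_n$ is
the set of these types. If $\ty A=\ty B$, then by Lemma~\ref{lem:rigid} there
is exactly one isometry
\[
g_{AB}\colon B\to A.
\]
We put $U_{AB}=U(g_{AB})$.
\end{definition}

For $m\geq n$, the map $g_{AB}$ preserves the relation $d\leq r_m$, so it carries
the $m$-balls in $B$ isometrically onto the $m$-balls in $A$. Uniqueness now gives
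\begin{equation}\label{eq:rel}
U_{AB}U_{BC}=U_{AC},\qquad U_{AB}^{-1}=U_{BA},\qquad
U_{AB}=\bigsqcup_{C\text{ child of }B}U_{g_{AB}(C),\,C}.
\end{equation}
Since $U_{AB}$ has source $B$ and range $A$, the sets $U_{AB}$ of a given level are
pairwise disjoint, and within that level $U_{AB}U_{CD}=\emptyset$ for $B\neq C$.

\begin{lemma}[Basis]\label{lem:basis}
The sets $U_{AB}$ are compact open bisections and form a basis for the
topology of $\ligx$. The map $(r,s)\colon\ligx\to X\times X$ is injective.
\end{lemma}

\begin{proof}
For $x\in B\in P_n$, the map $g_{AB}$ restricts to an isometry
$B(x,r_n)\to B(g_{AB}x,r_n)$. So $U_{AB}$ is an open bisection of $\ligx$. It is
homeomorphic to $B$, hence compact.

Let $[g,x]$ be a point of a basic open set $U(g)$. For all large $n$, $g$
maps $B=B_n(x)$ isometrically onto $A=B_n(gx)$, and so $g|B=g_{AB}$. Hence
$[g,x]\in U_{AB}\subseteq U(g)$. Moreover, $[g,x]=[g_{AB},x]$ is determined by $x$
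and $gx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The \'etale groupoid $\ligx$ has a countable basis of compact open sets, and it
injects continuously into the Hausdorff space $X\times X$.
\end{proof}

\section{Matrix units and the symmetry at infinity group}\label{sec:algebra}

In this section we compute $C^*\ligx$ and its $K_0$ group directly from
\eqref{eq:rel}.

\subsection{The groupoid algebra}

The following proposition contains Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:AF}
The algebra $C^*\ligx$ is unital AF, and $K_0C^*\ligx$ is the direct limit of
\begin{equation}\label{eq:system}
\bz V_1\to\bz V_2\to\cdots,\qquad
\ty A\mapsto\sum_{C\text{ child of }A}\ty C.
\end{equation}
The positive cone is generated by the types, and the order unit is
$\sum_{A\in P_1}\ty A$.
\end{proposition}

\begin{proof}
Let $e_{AB}=\chi_{U_{AB}}$. By \eqref{eq:chi} and \eqref{eq:rel}, the $e_{AB}$ of
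level $n$ are nonzero matrix units, and $\sum_{A\in P_n}e_{AA}=1$. Their span is
therefore
\[
F_n\cong\bigoplus_{t\in V_n}M_{|t|}(\bc),
\]
where $|t|$ is the number of $n$-balls of type $t$. The last formula of
\eqref{eq:rel} shows that $F_n\subseteq F_{n+1}$.

To see that $\bigcup F_n$ is dense, let $f\in C_c(\ligx)$. Its support is
covered by finitely many sets $U_{AB}$. After subdividing by \eqref{eq:rel}, these have
the same level and so are disjoint. Hence $f$ is a finite sum of terms
$e_{AB}*\varphi$, where $\varphi\in C(X)$ equals $f([g_{AB},x])$ at $x\in B$ and
vanishes off $B$. By uniform continuity, $\varphi$ is a uniform limit of linear
combinations of the functions $e_{CC}=\chi_C$. Thus $f$ is in the closure of
$\bigcup F_n$.

Finally, $K_0F_n=\bz V_n$, with $\ty A$ corresponding to the minimal projection
$e_{AA}$. Since $e_{AA}$ is the sum of the $e_{CC}$ over the children $C$ of $A$, the
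inclusions induce the maps \eqref{eq:system}.
\end{proof}

\subsection{The symmetry at infinity group}

Let $(T,v)$ be a rooted, locally finite simplicial tree with edges of length
$1$. Assume that it is \emph{geodesically complete}, that is, every vertex lies on
a geodesic ray from $v$. The \emph{end space} $end(T,v)$ is the set of these
rays. Two distinct rays are at distance $e^{-i}$ if they share exactly $i$ edges. Write
$T_u$ for the rooted subtree formed by a vertex $u$ and its descendants.

\begin{definition}[{\cite[Section 9]{Hug}}]
Let $W_i$ be the set of rooted isometry classes $\ty{T_u}$ with $u$ at depth $i$. The
group $\symtv$ is the direct limit of
\[
\bz W_0\to\bz W_1\to\cdots,\qquad
\ty{T_u}\mapsto\sum_{w\text{ child of }u}\ty{T_w}.
\]
Its positive cone is generated by the classes $\ty{T_u}$, and its order unit is
$\ty T$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
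Identify $X$ with $end(T,v)$, and let $X_u$ be the set of rays through $u$. Then
$u\mapsto X_u$ is a bijection from the vertices of depth $i$ to the closed balls of radius
$e^{-i}$, under which descent corresponds to inclusion.

Let $u$ and $u'$ have depth $i$. A rooted isometry $T_u\to T_{u'}$ induces an
isometry $X_u\to X_{u'}$. Conversely, an isometry $X_u\to X_{u'}$ matches the closed balls
of radius $e^{-j}$ for every $j\geq i$ and respects inclusion, so it
induces a rooted isometry $T_u\to T_{u'}$.

Choose an integer $N\geq0$ with $e^{-N}\leq\rho$, and take $r_n=e^{-N-n}$. Then
$V_n=W_{N+n}$, and \eqref{eq:system} is the sequence defining $\symtv$ with
its first $N+1$ terms omitted. The image of $\ty T$ in $\bz W_{N+1}$ is the sum of
$\ty{T_u}$ over all $u$ of depth $N+1$, which is $\sum_{A\in P_1}\ty A$. So the
limits, positive cones and order units agree.
\end{proof}

\begin{example}
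Let $X$ be the space of binary sequences $(x_0,x_1,\dots)$ with no two
consecutive $1$'s, where sequences first differing at index $i$ are at distance $e^{-i}$. For
$r_n=e^{-n}$, the $n$-balls correspond to the allowed words of length $n$. Words with the
same last letter give isometric balls, by exchange of prefixes. The last letters
$0$ and $1$ give different diameters, $e^{-n}$ and $e^{-n-1}$. Distinct children
of a ball thus have distinct types, and by induction a self-isometry of a ball fixes all smaller balls
inside it and is trivial. So the $g_{AB}$ are the prefix exchanges, and
\eqref{eq:system} reads $\ty0\mapsto\ty0+\ty1$, $\ty1\mapsto\ty0$. This is
Connes's example.
\end{example}

\section{Bratteli diagrams and path groupoids}\label{sec:diagram}

The goal of this section is Theorem~\ref{thm:main}(4).

\subsection{Recollections on path groupoids}

A \emph{Bratteli diagram} $D$ is a directed graph whose vertices are divided
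into finite nonempty levels $0,1,2,\dots$, with a single vertex, the root, at level
$0$. Each edge goes from some level to the next. Every vertex emits a finite,
nonzero number of edges, and every vertex other than the root receives an edge.

Let $\mathcal P$ be the space of infinite paths from the root. For paths $p,q$ from
the root that have the same length $n\geq1$ and the same last vertex, put
\[
Z(p,q)=\{(pw,qw)\mid w\text{ is an infinite path from that vertex}\}.
\]
The \emph{path groupoid} $\mathcal{PG}(D)\subseteq\mathcal P\times\mathcal P$ is the union
of these sets, that is, the relation of tail equivalence. Its product is
$(\alpha,\beta)(\beta,\gamma)=(\alpha,\gamma)$, and the $Z(p,q)$ are a basis for its
topology. Equivalently, it has the inductive limit topology of the subspaces of
$\mathcal P\times\mathcal P$ consisting of the pairs that agree after the $n$th edge.

\subsection{The diagram of types}

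Consider pairs $(A,C)$ in which $A$ is an $n$-ball and $C$ is a child of $A$. Two such
pairs $(A,C)$ and $(A',C')$ have the same \emph{type} $\ty{A,C}$ if some isometry
$A\to A'$ carries $C$ onto $C'$.

\begin{definition}
The Bratteli diagram $B(X)$ has a root at level $0$ and the vertex set $V_n$ at level
$n\geq1$. Each $1$-ball $A$ is an edge from the root to $\ty A$. Each type
$\ty{A,C}$ is an edge from $\ty A$ to $\ty C$.
\end{definition}

\begin{lemma}[Unique lifting]\label{lem:lift}
For every $n$-ball $A$, the map $C\mapsto\ty{A,C}$ is a bijection from the children
of $A$ to the edges leaving $\ty A$.
\end{lemma}

\begin{proof}
It is injective because $A$ is rigid. It is surjective because an edge
$\ty{A',C'}$ with $\ty{A'}=\ty A$ equals $\ty{A,g_{AA'}(C')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
For $x\in X$ define the infinite path
\[
\kappa(x)=\bigl(B_1(x),\ \ty{B_1(x),B_2(x)},\ \ty{B_2(x),B_3(x)},\ \dots\bigr).
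\]
Its first $n$ edges depend only on $A=B_n(x)$, and form a path $p_A$ ending at
$\ty A$. By Lemma~\ref{lem:lift} and induction, $A\mapsto p_A$ is a bijection from
$P_n$ to the paths of length $n$ from the root, under which children correspond to
extensions by one edge. A nested sequence of balls, one from each level, has
exactly one common point. Hence $\kappa\colon X\to\mathcal P$ is a bijection, and it takes $A$
onto the set of paths beginning with $p_A$.

Let $A,B\in P_n$ have the same type, and let $x\in B$. For $m\geq n$, the isometry $g_{AB}$
carries the pair $(B_m(x),B_{m+1}(x))$ onto the corresponding pair for $g_{AB}x$.
Therefore
\[
\kappa(x)=p_Bw\quad\text{implies}\quad\kappa(g_{AB}x)=p_Aw.
\]
It follows that the map $\Phi[g,x]=(\kappa(gx),\kappa(x))$ takes $U_{AB}$ onto
$Z(p_A,p_B)$. Every set $Z(p,q)$ is of this form. The map $\Phi$ is plainly multiplicative, and it is
injective by Lemma~\ref{lem:basis}. Since it takes a basis of $\ligx$ onto a basis of
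$\mathcal{PG}(B(X))$, it is an isomorphism of topological groupoids.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:lift}, the incidence matrices of $B(X)$ beyond the root are the maps
\eqref{eq:system}. For $X=end(T,v)$ and $r_n=e^{-N-n}$, it is therefore
the diagram $B(T,v)$ of \cite[Section 8]{Hug}, with the first $N+1$ layers of edges
telescoped into one.
\end{remark}

\section{Micro-scale equivalences}\label{sec:scale}

It remains to prove the invariance statement.

\begin{definition}
A bijection $h\colon X\to Y$ of metric spaces is a \emph{micro-scale equivalence} if,
for some $\epsilon>0$ and some homeomorphism $\lambda$ of $[0,\infty)$, the equation
$d(hx,hy)=\lambda(d(x,y))$ holds whenever $\min\{d(x,y),d(hx,hy)\}<\epsilon$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The function $\lambda$ is increasing and fixes $0$. Let
$0<\delta\leq\min\{\epsilon,\lambda^{-1}(\epsilon)\}$. Then $h$ maps each ball $B(x,\delta)$ onto
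$B(hx,\lambda(\delta))$, and it transforms all distances within $B(x,\delta)$ by $\lambda$. So $h$
is a homeomorphism, and $g\mapsto hgh^{-1}$ is a bijection from the isometries
$B(x,\delta)\to B(y,\delta)$ to the isometries
$B(hx,\lambda(\delta))\to B(hy,\lambda(\delta))$.

Thus $[g,x]\mapsto[hgh^{-1},hx]$ is an isomorphism of groupoids $\ligx\to\ligy$. It takes
$U(g)$ onto $U(hgh^{-1})$, and as $\delta$ varies these sets form bases, so it is a
homeomorphism. An isomorphism of \'etale groupoids preserves convolution and involution.
It therefore induces an isomorphism of the unital $C^*$-algebras, and hence of their unital
ordered $K_0$ groups.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Local similarities}\label{sec:ls}

In this section $X$ is any compact ultrametric space, and we prove
Theorem~\ref{thm:ls}.

A \emph{$\lambda$-similarity} multiplies all distances by the constant $\lambda>0$. The
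groupoid $\lsgx$ is defined like $\ligx$, using $\lambda$-similarities
$B(x,\epsilon)\to B(gx,\lambda\epsilon)$ with $\lambda$ arbitrary. A \emph{local similarity} is a
homeomorphism having this form near each point, and $LS(X)$ is the group of local similarities
$X\to X$. For $\Gamma\leq LS(X)$, the germs of elements of $\Gamma$ form an open
subgroupoid $\gammax$ of $\lsgx$. The action of $\Gamma$ is \emph{locally rigid} if
any element that fixes a point $x$ and is isometric near $x$ is the identity near $x$.

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
As groupoids of germs, $\lsgx$ and $\gammax$ are \'etale, and hence locally compact.

\emph{Hausdorffness.} Germs with different images under $(r,s)$ are separated by
open sets. So let $[g,x]\neq[h,x]$ with $gx=hx$, where $g$ is a $\lambda$-similarity and $h$
is a $\mu$-similarity on the same ball about $x$. If $\lambda=\mu$, then $h^{-1}g$ is an
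isometry fixing $x$. It is the identity near $x$, by Lemma~\ref{lem:rigid} in case (1) and by
hypothesis in case (2), which is a contradiction. Hence $\lambda\neq\mu$. For $y\neq x$ in the ball, the
points $gy$ and $hy$ then have different distances from $gx$. Thus $U(g)\cap U(h)=\emptyset$.

\emph{Second countability.} It is enough to cover the groupoid by countably many sets
$U(g)$, each of which is homeomorphic to an open subset of $X$. In case (2), use the
elements of $\Gamma$. In case (1), each germ is represented by a similarity from
an $n$-ball onto a compact open set, and $X$ has only countably many compact open sets. Two
similarities from an $n$-ball onto the same set differ by a self-similarity of that
ball. This preserves the diameter, so it is an isometry, and it is trivial by
Lemma~\ref{lem:rigid}.

\emph{Invariance.} A local similarity $h\colon X\to Y$ and its inverse conjugate germs of
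similarities to germs of similarities. So $[g,x]\mapsto[hgh^{-1},hx]$ is an isomorphism
$\lsgx\to\g_{LS}(Y)$, as in Section~\ref{sec:scale}. For $h\in LS(X)$ it takes
$\g_{h^{-1}\Gamma h}(X)$ onto $\gammax$. If $\gamma\in\Gamma$ and $h^{-1}\gamma h$ fixes $x$ and is
isometric near $x$, then $\gamma$ fixes $hx$ and is isometric near $hx$. Thus $\gamma$ is the
identity near $hx$, and $h^{-1}\gamma h$ is the identity near $x$.

\emph{The representation.} For $\gamma\in\Gamma$, the set $U(\gamma)$ is a compact open
bisection with source and range $X$, and $U(\gamma)U(\gamma')=U(\gamma\gamma')$. By
\eqref{eq:chi}, $\gamma\mapsto\chi_{U(\gamma)}$ is a homomorphism into the unitary group of
$C^*\gammax$. It is injective because $(r,s)$ maps $U(\gamma)$ onto the graph of $\gamma$.
\end{proof}

\end{document}
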